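\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\YY}{\mathcal Y}
\newcommand{\WW}{\mathcal W}
\newcommand{\Prob}{\mathbb P}
\newcommand{\pp}{\mathbf p}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\title[Unique $g$-measures and the transfer operator]{Universality of unique $g$-measures and convergence of the transfer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what uniqueness of a $g$-measure and convergence of the transfer operator imply about the dynamics. Unique $g$-measures on finite alphabets realize exactly the ergodic automorphisms of finite positive entropy. Those with a convergent transfer operator realize exactly the $K$-automorphisms among them. Each of these systems also occurs as a unique $g$-measure for which convergence fails. The action of the dual operator on the $G$-measures can be prescribed by any zero-entropy homeomorphism of a totally disconnected compact space, and for subshifts we find the optimal exponent of the variations in terms of the complexity. Just beyond square summability, a unique Bernoulli $g$-measure need not give convergence, and convergence need not give the Bernoulli property.
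\end{abstract}

\section{Introduction}\noindent
Let $S$ be a finite set with at least two elements, and let $T$ be the left shift on $X^+=S^{\ZZ_+}$. In this paper a $g$-function is a continuous and strictly positive function on $X^+$ with $\sum_{y\in T^{-1}x}g(y)=1$ for all $x$. Its transfer operator is
\[
\LL f(x)=\sum_{y\in T^{-1}x}g(y)f(y),
\]
and a $g$-measure, in the terminology of Keane \cite{keane}, is a fixed point of $\LL^*$ in the set $\PP X^+$ of Borel probability measures. We write $\var_n g$ for the largest oscillation of $g$ on a cylinder fixing the first $n$ coordinates.

Much of the theory concerns two properties:
\begin{itemize}
\item[(U)] there is only one $g$-measure $\mu$;
\item[(C)] $\LL^nf\to\int f\,d\mu$ uniformly, for every continuous $f$.
\end{itemize}
Clearly (C) implies (U). The elements of $K_g=\bigcap_n\LL^{*n}\PP X^+$ are the $G$-measures of Brown and Dooley \cite{brown}, and Walters \cite{walters2} showed that (C) holds precisely when $K_g$ is a single point.

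Both properties hold under summable variations \cite{walters1}. Johansson and \"Oberg proved (U) in \cite{johob}, and (C) in \cite{johob2}, under the weaker condition
\begin{equation}\label{sq}
\sum_n(\var_ng)^2<\infty .
\end{equation}
With Pollicott \cite{jop} they showed that $\mu$ is then Bernoulli. Bramson and Kalikow \cite{bramson} found a $g$-function without (U), and Berger, Hoffman and Sidoravicius \cite{berger} showed that the exponent in \eqref{sq} cannot be raised.

The first open question in \cite{johob2} asks whether (U) implies (C). Berger, Conache, Johansson and \"Oberg \cite{bcjo} answered it with a unique $g$-measure that is not weakly mixing, and they asked when uniqueness gives the Bernoulli property. Kalikow \cite{kalikow} had earlier constructed a $g$-measure that is $K$ but not Bernoulli. Recently Austin \cite{austin2} has characterized the continuous potentials whose unique equilibrium measure is Bernoulli. These results leave open which dynamical systems are compatible with (U) or with (C), and whether some mixing assumption on $\mu$ would make (U) imply (C).

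We settle both matters. Property (U) forces ergodicity and finite positive entropy, and nothing else. Property (C) forces in addition the $K$-property, and nothing else. No isomorphism invariant of $\mu$ closes the gap between them. This is an analogue, for transfer operators, of the Jewett--Krieger theorem \cite{jewett,krieger2}. We also show that $K_g$ can carry arbitrary zero-entropy dynamics on a totally disconnected space, and that the growth of the series in \eqref{sq} governs how complex that dynamics can be.

The closest earlier results are these. Kalikow, Katznelson and Weiss \cite{kkw} extended every zero-entropy system to a process with continuous conditional probabilities. Kalikow \cite{kalikow2} realized systems with positive entropy and the weak Pinsker property by such processes on an infinite alphabet. Neither result gives (U) or (C). Like Kalikow, we start from the weak Pinsker property, which holds for all ergodic systems by a theorem of Austin \cite{austin}.

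Our $g$-function sends messages from the past to the future on infinitely many levels, by weaker and weaker biases. Hierarchies of weak biases go back to \cite{kkw,bramson,berger}. Here the messages describe factors of smaller and smaller entropy, and they are protected by Shannon's random coding. Each level also repairs the message that it receives. For (U) it is enough to repair frequencies, as in proofs of the Jewett--Krieger theorem. For (C) the repair must give the correct law at each single time, whatever the input. This is where the $K$-property enters.

Two open questions are collected in the last section.

\section{Results and proofs}\noindent
A \emph{$g$-chain} is a process $(\sigma_t)_{t\in\ZZ}$, or its law, such that
\[
\Prob(\sigma_t=a\mid\sigma_u,\ u<t)=g(a,\sigma_{t-1},\sigma_{t-2},\dots)\qquad(t\in\ZZ).
\]
As in \cite{johob2}, we identify $g$-chains with elements of $K_g$ through the law of $(\sigma_0,\sigma_{-1},\dots)$. Then $\LL^*$ acts as the time shift $(\sigma_t)\mapsto(\sigma_{t+1})$, and $g$-measures are the stationary chains. The \emph{system} of a $g$-measure is its chain with the time shift. This is the inverse of the natural extension of $T$, a distinction that does not affect the first theorem.

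\begin{thm}\label{main}
Let $Y$ be an automorphism of a Lebesgue probability space.
\begin{enumerate}
\item[(a)] $Y$ is isomorphic to the system of the $g$-measure of a $g$-function satisfying {\rm(U)} if and only if $Y$ is ergodic and $0<h(Y)<\infty$.
\item[(b)] The $g$-function can be chosen to satisfy {\rm(C)} if and only if, in addition, $Y$ is a $K$-automorphism.
\item[(c)] For every $Y$ as in {\rm(a)}, the $g$-function can be chosen so that {\rm(U)} holds but $\LL^nf(x)\not\to\int f\,d\mu$ for some continuous $f$ and some $x$.
\end{enumerate}
\end{thm}

The alphabet depends on $h(Y)$. By (b) and \cite{os}, uncountably many non-isomorphic systems of the same entropy occur under (C).

\begin{thm}\label{G}
Let $Y$ be a $K$-automorphism with $0<h(Y)<\infty$. Let $R$ be a homeomorphism of a non-empty, compact, totally disconnected metric space $Z$, with zero topological entropy. There are a $g$-function and an affine homeomorphism $\zeta\mapsto\mu_\zeta$ of $\PP Z$ onto $K_g$ such that
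\begin{equation}\label{conj}
\LL^*\mu_\zeta=\mu_{R_*\zeta}.
\end{equation}
If $\zeta$ is $R$-invariant, the system of $\mu_\zeta$ is isomorphic to $Y\times(Z,R,\zeta)$.

If instead $R$ has positive entropy, no $g$-function admits an affine homeomorphism satisfying \eqref{conj}.
\end{thm}

Every metrizable Choquet simplex is the simplex of invariant measures of such an $R$ of zero entropy \cite{ds}. Hence every such simplex is a simplex of $g$-measures.

\begin{thm}\label{rate}
In Theorem \ref{G}, let $Y$ be Bernoulli, and let $Z$ be a subshift with at most $\exp(n^{\gamma+o(1)})$ words of length $n$, where $0\le\gamma<1$. Then $g$ can be chosen with
\[
\var_ng\le n^{-(1-\gamma)/2+o(1)} .
\]
For every $\gamma$ there is such a subshift for which $\var_ng=O(n^{-a})$ is impossible whenever $a>(1-\gamma)/2$.
\end{thm}

\begin{cor}\label{sharp}
Each of the following occurs for a $g$-function such that $\sum_n(\var_ng)^{2+\varepsilon}<\infty$ for every $\varepsilon>0$:
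\begin{enumerate}
\item[(i)] {\rm(U)} holds and the $g$-measure is Bernoulli, but {\rm(C)} fails;
\item[(ii)] {\rm(C)} holds, but the $g$-measure is not Bernoulli.
\end{enumerate}
\end{cor}

By \cite{johob2,jop}, neither can occur under \eqref{sq}.

We use three results on automorphisms, besides the Shannon--McMillan theorem and the fact that a $K$-automorphism has no non-trivial factor of zero entropy.
\begin{itemize}
\item Austin \cite{austin}: for every $\delta>0$, an ergodic automorphism is isomorphic to the product of a Bernoulli shift and an automorphism of entropy less than $\delta$.
\item Ornstein \cite{ornstein}: Bernoulli shifts of equal entropy are isomorphic, and factors of Bernoulli shifts are Bernoulli.
\item Krieger \cite{krieger}: an ergodic automorphism of finite entropy has a finite generator.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
The $g$-measures are the equilibrium states of $\log g$ \cite{ledrappier}, so a unique one is ergodic. Its entropy is $-\int\log g\,d\mu\in(0,\infty)$. If $\LL^nf\to\int f\,d\mu$ pointwise for all continuous $f$, then $T$ is exact and its natural extension is $K$. This proves necessity in (a) and (b).

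Sufficiency in (a) is proved below, together with Theorem \ref{G}. Sufficiency in (b) is Theorem \ref{G} with $Z$ a point.

If $Y$ is not $K$, then (c) follows from (a) and the first paragraph. If $Y$ is $K$, let $Z$ be the orbit closure of the indicator sequence $z$ of the powers of $2$. Its only invariant measure $\zeta$ is the mass at the zero sequence, so Theorem \ref{G} gives a unique $g$-measure with system $Y$. Since $R^nz$ does not converge, $\LL^{*n}\mu_{\delta_z}$ does not converge to $\mu_\zeta$. By bounded convergence, pointwise convergence of $\LL^nf$ to $\int f\,d\mu_\zeta$ fails for some $f$.
\end{proof}

\subsection{The form of the $g$-function}\label{form}
Intervals are intervals of integers, and distances between laws are in total variation. Fix $0<q\le1/2$, numbers $1>\epsilon_0\ge\epsilon_1\ge\dots>0$ tending to zero, and a strictly positive probability vector $\pp$ on a finite set $\Omega$. We take
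\[
S=\Omega\times\{0,1\}\times\{-1,1\},\qquad\sigma_t=(\omega_t,\kappa_t,y_t).
\]
The \emph{level} $k(t)$ of a time $t$ is the number of consecutive ones in $\kappa$ immediately before $t$. For each $k\ge1$ we shall define a sign $s^k_t$, a shift-equivariant function of finitely many symbols before time $t$. With $s^0_t=1$ and $\epsilon_\infty=0$, put
\begin{equation}\label{gdef}
g(\sigma_t,\sigma_{t-1},\dots)=\pp(\omega_t)\,q^{\kappa_t}(1-q)^{1-\kappa_t}\,
\frac{1+\epsilon_{k(t)}\,s^{k(t)}_t\,y_t}{2}.
\end{equation}
This function is locally constant where $k(t)<\infty$. Since $\epsilon_k\to0$, it is continuous everywhere, and so it is a $g$-function.

By \emph{noise} we mean an i.i.d.\ process $\xi_t=(\omega_t,\kappa_t,(\eta^k_t)_{k\ge0})$ with independent components, where $\omega_t$ has law $\pp$, $\Prob(\kappa_t=1)=q$, and $\eta^k_t$ is a sign with mean $\epsilon_k$. We write $\eta_t=\eta_t^{k(t)}$. After adjoining the unused signs independently, every $g$-chain satisfies
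\begin{equation}\label{drive}
y_t=\eta_t\,s_t^{k(t)},
\end{equation}
with noise such that $\xi_t$ is independent of $(\sigma_u,\xi_u)_{u<t}$.

The system $\mathsf B$ of the process $(\kappa_t,\eta_t)$ is a factor of a Bernoulli shift, hence Bernoulli. Its entropy is
\begin{equation}\label{hB}
h(\mathsf B)=-\mathbb E\log\Big(q^{\kappa_0}(1-q)^{1-\kappa_0}\,\frac{1+\epsilon_{k(0)}\eta_0}{2}\Big).
\end{equation}
This is as small as we wish when $q$ is small and $\epsilon_0$ is close to $1$, whatever the other $\epsilon_k$ are.

The times of level $k$ form a noisy channel. The next lemma is a random coding bound for it. It is important that one event works for all messages at once.

\begin{lem}\label{channel}
Let $n>k\ge1$, let $A$ be finite, and let $\emptyset\ne\WW\subset A^{[-n,n]}$. Let $\Gamma$ be the set of times of level $k$ in $[0,n]$, and put $N=\frac12q^k(1-q)\lfloor n/(k+1)\rfloor$. There are a sign-valued function $F$, an $A$-valued function $\Delta$ of $\kappa_{[-n,n]}$ and $y_\Gamma$, and an event $E$ determined by $\xi_{[-n,n]}$, such that
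\begin{equation}\label{err}
\Prob(E^c)\le|\WW|^2e^{-\epsilon_k^2N/8}+e^{-N/4}+n^2(1-q)^n,
\end{equation}
and such that the following holds on $E$ for every $v\in\WW$. If
\[
y_t=\eta_t\,F(v_{[t-n,t]},\kappa_{[t-n,t)})\quad\text{for all }t\in\Gamma,
\]
then $\Delta=v_0$.
\end{lem}

\begin{proof}
Write $F_t(v)=F(v_{[t-n,t]},\kappa_{[t-n,t)})$. Let $\Delta$ be the middle letter of a word $v'\in\WW$ maximizing $\sum_{t\in\Gamma}y_tF_t(v')$. Let $E$ be the event that
\[
\sum_{t\in\Gamma}\eta_t\big(1-F_t(v)F_t(v')\big)>0\quad\text{for all $v,v'\in\WW$ with $v_0\ne v'_0$.}
\]
The last assertion is then immediate.

Choose the values of $F$ to be independent fair signs. The events $k(t)=k$ for multiples $t$ of $k+1$ are independent, so $\Prob(|\Gamma|<N)\le e^{-N/4}$ by Chernoff's bound. The words $\kappa_{[t-n,t)}$, $0\le t\le n$, are distinct except with probability at most $n^2(1-q)^n$. Condition on a $\kappa$ avoiding these two exceptions. For a fixed pair $v,v'$, the terms of the sum are independent, lie in $[-2,2]$, and have mean $\epsilon_k$. Hoeffding's inequality and a union bound give \eqref{err} on average over $F$, and hence for some $F$.
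\end{proof}

Put $c_k=\epsilon_k^2q^k/(100(k+1))$. If $|\WW|\le e^{c_kn}$, then the bound \eqref{err} tends to zero as $n\to\infty$.

A \emph{local rule of radius $w$} is a shift-commuting map of sequences whose output at time $0$ depends only on the input in $[-w,w]$. For each $k\ge1$ we shall choose:
\begin{itemize}
\item an alphabet $A_k$, an integer $n_k>k$ and a list $\WW_k\subset A_k^{[-n_k,n_k]}$, with $F_k,\Delta_k,E_k$ given by Lemma \ref{channel};
\item a local rule $\Phi_k:A_{k+1}^\ZZ\times\Omega^\ZZ\times\{0,1\}^\ZZ\to A_k^\ZZ$ of radius $w_k$.
\end{itemize}
Given these, put $\ell_1=n_1$ and
\begin{gather*}
e_k=2\ell_k+w_k+1,\qquad d_k=e_k+2\ell_k+2w_k+n_{k+1}+1,\qquad \ell_{k+1}=2d_k,\\
I_k=[-\ell_k,\ell_k],\qquad D_k=d_1+\dots+d_{k-1}.
\end{gather*}
Since $d_{k+1}\ge8d_k$, the intervals $I_k+D_k$ increase to $\ZZ$, and $I_{k+1}+D_{k+1}$ contains $[-w_k,w_k]$.

For a sequence $\sigma$, let the \emph{decoded message} $\hat V^k_t$ be $\Delta_k$ applied to $(\sigma_{t+u})_u$. Define the \emph{message} $V^k$ and the signs by
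\begin{align*}
V^k&=\Phi_k\big((\hat V^{k+1}_{t-d_k})_t,\ (\omega_{t-e_k})_t,\ (\kappa_{t-e_k})_t\big),\\
s^k_t&=F_k\big(V^k_{[t-n_k,t]},\ \kappa_{[t-n_k,t)}\big).
\end{align*}
Thus level $k$ listens to level $k+1$, applies $\Phi_k$, and transmits the result. The sign $s^k_t$ depends only on $\sigma_{[t-\ell_{k+1},t)}$. The delays were chosen to give the following two properties.

\begin{itemize}
\item[(P1)] The values of $\omega$ and $\kappa$ fed to $\Phi_k$ to compute $V^k_{I_k}$ belong to times in $[-\ell_k-e_k-w_k,-\ell_k)$. The decoded letters fed to it depend only on symbols before this interval.
\item[(P2)] If \eqref{drive} holds, then $V^k_{[-2\ell_k,2\ell_k]}$ is a fixed function of $V^{k+1}_{I_{k+1}}$ and $\xi_{I_{k+1}}$.
\end{itemize}
For (P2), note that $\Delta_{k+1}$ reads $y$ only at times of level $k+1$. Applying (P2) repeatedly to translates, we see that for $j\le k$ and $|t|\le\ell_k$ the word $V^j_{t+I_j}$ is also a function of $V^{k+1}_{I_{k+1}}$ and $\xi_{I_{k+1}}$. So is $\sigma_t$, provided that $k(t)\le k$.

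\begin{lem}\label{same}
Two $g$-chains have the same law if the distance between their laws of $V^k_{I_k}$ tends to zero as $k\to\infty$.
\end{lem}

\begin{proof}
By (P1), $V^{k+1}_{I_{k+1}}$ is independent of $\xi_{I_{k+1}}$. For $m\le\ell_k$, the word $\sigma_{[-m,m]}$ is a fixed function of these two variables, outside an event of probability at most $(2m+1)q^{k+1}$. Let $k\to\infty$.
\end{proof}

\subsection{Repairing a message}
Let $Y$ be ergodic with $0<h(Y)<\infty$, and choose the parameters so that $h(\mathsf B)<h(Y)/2$. By the theorems of Austin and Ornstein,
\[
Y\cong\mathsf B\times Y_0\qquad\text{with } h(Y_0)>0 .
\]
Applying Austin's theorem repeatedly, we find factors $\YY_0\supset\YY_1\supset\cdots$ of $Y_0$, with $\YY_0$ the whole $\sigma$-algebra and $h(\YY_j)\to0$. We also find finite-valued i.i.d.\ processes $b^j$, such that $b^j$ is independent of $\YY_{j+1}$ and the two together generate $\YY_j$.

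The processes $b^j$ are mutually independent and their entropies sum to $h(Y_0)$. Choose $\pp$ with this entropy. Ornstein's theorem gives an isomorphism
\[
\omega\mapsto(\beta^0(\omega),\beta^1(\omega),\dots)
\]
from $(\Omega^\ZZ,\pp^\ZZ)$ onto the joint system of the $b^j$. The $b^j$ need not generate $Y_0$. The remaining information is what the messages will carry.

We shall cut time into random blocks. Given integers $r$ and $H$, call a time of level exactly $r$ a \emph{marker}. A \emph{block} is an interval $[a,b)$ between consecutive markers with $b-a\le H$. An interval is \emph{covered} if it lies in one block. A rule defined block by block, with a fixed output letter outside the blocks, is local of radius $H+r+1$.

For $\ell\ge1$ and $0<\delta\le1/2$, one can choose $r$ and $H$ so that
\begin{equation}\label{blocks}
\Prob\big([-\ell,\ell]\text{ is covered}\big)\ge1-\delta,\qquad
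H+r+1\le C_q\,\frac\ell\delta\,\log^2\frac\ell\delta .
\end{equation}
Indeed, take the least $r$ with $\theta=q^r(1-q)\le\delta/(6\ell)$. A marker falls in $[-\ell,\ell]$ with probability at most $\delta/2$. A given interval of length $m$ has no marker with probability at most $\exp(-\theta\lfloor m/(r+1)\rfloor)$, which gives the bound on $H$.

\begin{lem}\label{repair}
Let $M$ be a finite-valued process generating $\YY_i$, let $I=[-\ell,\ell]$, let $\lambda$ be the law of $M_I$, and let $0<\delta\le1/2$. For all large $j$, and every finite-valued process $M'$ generating $\YY_j$, there is a local rule $\phi(m',\omega,\kappa)$ with the following properties.
\begin{enumerate}
\item[(1)] Suppose that $\omega$ has law $\pp^\ZZ$ and is jointly stationary with $Y_0$, that $\beta^u(\omega)=b^u$ for $i\le u<j$, and that $\kappa$ is independent of both. Then $\phi(M',\omega,\kappa)_I=M_I$ with probability at least $1-\delta$.
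\item[(2)] For every stationary input in which $\kappa$ has the law of the noise, the law of $\phi_I$ is within $\delta$ of $\lambda$.
\end{enumerate}
If $Y$ is a $K$-automorphism, one can instead arrange {\rm(1)} and
\begin{enumerate}
\item[(2$'$)] for every fixed sequence $m'$, with $\omega$ and $\kappa$ taken from the noise, the law of $\phi(m',\omega,\kappa)_I$ is within $\delta$ of $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The letter $M_0$ is a function of $M'$ and the processes $b^u$, $i\le u<j$. Approximate it by a function of finitely many of their coordinates, and then approximate the relevant coordinates of each $\beta^u$ by local functions of $\omega$. This gives a local rule $\psi$ for which $\Prob(\psi(M',\omega)_0\ne M_0)$ is as small as we wish, simultaneously for all $\omega$ as in (1).

Call a word \emph{fair} if the empirical law of its subwords of length $2\ell+1$ is within $\delta/5$ of $\lambda$. By the ergodic theorem there are a sequence $m^*$ and an $L\ge\ell$ such that, for every $n\ge2L$, the word $m^*_{[1,n]}$ is fair, and $M_{[1,n]}$ is fair with probability at least $1-\delta/5$. Choose blocks so that $[-L,L]$ is covered with probability at least $1-\delta/5$.

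Consider a process, jointly stationary with $\kappa$, that is fair on all blocks of length at least $2L$. Given the length and contents of the block containing $0$, the position of $0$ in it is uniform. Hence the law of the process on $I$ is within $2\delta/5$ of $\lambda$.

To obtain (1) and (2), keep $\psi(m',\omega)$ on each block where it is fair, and replace it by an initial segment of $m^*$ on the other blocks. Then (2) follows from the preceding paragraph. We get (1) by taking $\psi$ so accurate that it agrees with $M$ on $[-H,H]$ with probability at least $1-\delta/5$.

Now let $Y$ be $K$. Call a time $t$ \emph{bad for $m'$} if the law of $\psi(m',\omega)_{t+I}$, with $\omega$ of law $\pp^\ZZ$, is more than $2\delta/5$ from $\lambda$. This is a local property of $m'$.

The factor $\bigcap_j\YY_j$ has zero entropy and is therefore trivial. By reverse martingale convergence, the conditional law of $M_I$ given $\YY_j$ tends to $\lambda$ in mean. There is an $\omega$ as in (1) that is independent of $\YY_j$: supply its other components independently. With this $\omega$, the expected distance between the conditional laws of $\psi(M',\omega)_I$ and $M_I$, given $M'$, is at most the probability that these two words differ. So, taking first $j$ large and then $\psi$ accurate, we can ensure
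\[
\Prob\big(\text{some time in $[-H,H]$ is bad for }M'\big)\le\delta/5,\qquad
\Prob\big(\psi(M',\omega)_I\ne M_I\big)\le\delta/5 .
\]

Let $U$ be obtained by filling every block of a distant translate of $\kappa$ with an initial segment of $m^*$. Choose the translation so large that $U_I$ is independent of the coordinates of $\kappa$ that determine the blocks of $\kappa$ meeting $I$. The law of $U_I$ is within $2\delta/5$ of $\lambda$. Define $\phi$ to be $\psi$ on the blocks of $\kappa$ that contain no bad time, and $U$ on the other blocks. Property (1) follows from the last display.

For (2$'$), fix $m'$ and condition on the blocks of $\kappa$ meeting $I$. If $I$ is covered, then either $\phi_I=U_I$, or $\phi_I=\psi_I$ and $0$ is not bad. In both cases the conditional law is within $2\delta/5$ of $\lambda$. Since $I$ is covered with probability at least $1-\delta/5$, we obtain (2$'$).
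\end{proof}

\subsection{Proof of Theorem \ref{main}(a) and of existence in Theorem \ref{G}}\label{constr}
We treat two cases together. In the \emph{ergodic case}, $Z$ is a point and we use (2). In the \emph{$K$ case}, $Z$ is as in Theorem \ref{G} and we use (2$'$).

Take a refining sequence of clopen partitions $\mathcal Q_k$ of $Z$ whose itineraries separate points. Let $\pi_k(z)_t$ be the atom of $\mathcal Q_k$ containing $R^tz$. Words occurring in $\pi_k(Z)$ are called \emph{admissible}. For each $k$, their number grows subexponentially with the length.

\medskip\noindent\emph{Step 1: the choice of levels.}
We choose $j_1<j_2<\cdots$ with $h(\YY_{j_k})<c_k/3$, and finite-valued processes $M^k$ generating $\YY_{j_k}$. The alphabet $A_k$ is the product of the alphabet of $M^k$ and $\mathcal Q_k$. We write $V^k=(m^k,z^k)$, and let $\lambda_k$ be the law of $M^k_{I_k}$. Start with any permitted $j_1$, $n_1$ and $\WW_1$.

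Suppose that $j_k$ and $n_k$, and hence $\ell_k$, have been chosen. Apply Lemma \ref{repair} with $M^k$, $I_k$ and $\delta=2^{-k}$. This gives $j_{k+1}$, $M^{k+1}$ and the first component of $\Phi_k$.

For the second component, choose blocks by \eqref{blocks} with $\ell=\ell_k$ and $\delta=2^{-k}$. On each block, project the $\mathcal Q_{k+1}$-part of the input to $\mathcal Q_k$. Output this word if it is admissible, and a fixed admissible word of the same length otherwise.

Choose the radius $w_k$ so large that, in addition,
\begin{equation}\label{recover}
\parbox{0.8\textwidth}{$M^1_0$ agrees with probability at least $1-2^{-k}$ with a function of $M^{k+1}_{[-w_k,w_k]}$ and the processes $b^j$, $j<j_{k+1}$.}
\end{equation}

Finally we choose $n=n_{k+1}$. By the Shannon--McMillan theorem, there are sets $\mathcal T$ of at most $e^{(2n+1)c_{k+1}/3}$ words that contain $M^{k+1}_{[-n,n]}$ with probability tending to one. Let $\WW_{k+1}$ be the product of $\mathcal T$ and the set of admissible words. For large $n$ we have $|\WW_{k+1}|\le e^{c_{k+1}n}$, so we can arrange
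\begin{equation}\label{small}
(2\ell_k+2w_k+1)\Big(\Prob(E_{k+1}^c)+\Prob\big(M^{k+1}_{[-n,n]}\notin\mathcal T\big)\Big)\le2^{-k}.
\end{equation}
This completes the definition of $g$.

Lemma \ref{channel} and \eqref{small} have the following consequence, which requires no independence between message and noise.
\begin{itemize}
\item[(P3)] Suppose that the message transmitted on level $k+1$ has first component on $I_{k+1}$ within $\delta$ of $\lambda_{k+1}$ in law. Suppose also that its second component is admissible on $I_{k+1}$ with probability at least $1-\delta$. Then all the letters used to compute $V^k_{I_k}$ are decoded correctly, except with probability at most $2^{-k}+2\delta$.
\end{itemize}

\medskip\noindent\emph{Step 2: a $g$-measure with the required system.}
Let $\zeta$ be $R$-invariant. We work on the product of $Y_0$, $(Z,\zeta)$ and the space of $\kappa$ and the signs $\eta^k$. Define $\omega$ by
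\[
\beta^j(\omega)_t=b^j_{t+e_k+D_k}\quad(j_k\le j<j_{k+1}),\qquad\beta^j(\omega)=b^j\quad(j<j_1).
\]
Shifting independent stationary processes separately does not change their joint law. So $\omega$ has law $\pp^\ZZ$, and $\xi$ has the law of the noise. The \emph{ideal messages} are
\[
\bar V^k_t=\big(M^k_{t+D_k},\ \pi_k(z)_{t+D_k}\big).
\]

For $i\ge1$, build a sequence $\sigma^{(i)}$ as follows. At times of level $i$, use \eqref{drive} with $\bar V^i$ in place of $V^i$. This determines $\hat V^i$, hence $V^{i-1}$, hence $y$ at times of level $i-1$, and so on down to level $1$. At the remaining times put $y_t=\eta_t$.

The shifts in the definition of $\omega$ align the inputs of $\Phi_k$ as Lemma \ref{repair}(1) requires. By that property, (P3) and \eqref{blocks}, the function in (P2) takes $\bar V^{k+1}_{I_{k+1}}$ to a word equal to $\bar V^k$ on $I_k$, except with probability at most $3\cdot2^{-k}$. By the Borel--Cantelli lemma, almost surely this happens for all large $k$.

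It follows from (P2) that each message letter, and each symbol of $\sigma^{(i)}$, is eventually constant as $i\to\infty$. The limit $\sigma$ is a stationary factor of $Y_0\times Z\times\mathsf B$. It satisfies \eqref{drive}, and almost surely
\begin{equation}\label{ideal}
V^k_{I_k}=\bar V^k_{I_k}\quad\text{for all large }k .
\end{equation}

This factor is the whole system. Indeed, $\sigma$ determines $\omega$, $\kappa$, $\eta$ and all the $b^j$. By \eqref{ideal} it determines $z$. By \eqref{ideal} and \eqref{recover}, $M^1_0$ is a limit in probability of functions of $\sigma$. The process $M^1$ and the $b^j$ generate $Y_0$. Hence the system of $\sigma$ is isomorphic to $Y\times(Z,R,\zeta)$.

In particular, the entropy of $\sigma$ is $h(Y_0)+h(\mathsf B)$. By \eqref{gdef}, \eqref{drive} and \eqref{hB}, this equals $-\mathbb E\log g(\sigma_0,\sigma_{-1},\dots)$. The latter quantity minus the entropy is the mean relative entropy, with respect to $g$, of the conditional law of $\sigma_0$ given the past. Since it vanishes, $\sigma$ is a $g$-chain.

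\medskip\noindent\emph{Step 3: uniqueness in the ergodic case.}
In any stationary $g$-chain, the input of $\Phi_k$ is stationary. By Lemma \ref{repair}(2), the law of $m^k_{I_k}$ is within $2^{-k}$ of $\lambda_k$. Lemma \ref{same} gives (U), and Theorem \ref{main}(a) is proved.

\medskip\noindent\emph{Step 4: the set $K_g$ in the $K$ case.}
Let $\sigma$ be any $g$-chain. By (P1) and (2$'$),
\begin{equation}\label{fresh}
\parbox{0.8\textwidth}{given the symbols before time $-\ell_k-e_k-w_k$, the conditional law of $m^k_{I_k}$ is within $2^{-k}$ of $\lambda_k$.}
\end{equation}
Also, $z^k_{I_k}$ is admissible with probability at least $1-2^{-k}$, by \eqref{blocks}. So (P3) applies on every level. Except with probability $O(2^{-k})$, the word $z^k_{I_k}$ is admissible and is the projection of $z^{k+1}_{I_k-d_k}$.

By the Borel--Cantelli lemma and compactness, there is almost surely a unique point $z(\sigma)\in Z$ whose itineraries match these words for all large $k$. Moreover,
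\begin{equation}\label{zlim}
\Prob\big(z^k_{I_k}\ne\pi_k(z(\sigma))_{I_k+D_k}\big)=O(2^{-k}),
\end{equation}
uniformly over $g$-chains. The letter $\pi_j(z(\sigma))_u$ is the eventual value of the projection of $z^k_{u-D_k}$. Hence $z(\sigma)$ is measurable with respect to the remote past, and it carries the time shift to $R$.

Let $\Theta:K_g\to\PP Z$ send a chain to the law of $z(\sigma)$. This map is affine and intertwines $\LL^*$ with $R_*$. It is continuous by \eqref{zlim}, since $z^k_{I_k}$ is a local function of $\sigma$.

By \eqref{fresh} and \eqref{zlim}, the law of $V^k_{I_k}$ is within $O(2^{-k})$ of the product of $\lambda_k$ and the law of $\pi_k(z(\sigma))_{I_k+D_k}$. So $\Theta$ is injective, by Lemma \ref{same}.

For surjectivity, fix $z\in Z$. Build $\sigma^{(i)}$ as in Step 2, but now from noise that is independent of $M^i$. Its conditional probabilities given the past differ from $g$ by at most $\epsilon_i$. Every weak limit as $i\to\infty$ is therefore a $g$-chain. On the levels $k<i$, both \eqref{fresh} and the estimates following it hold for $\sigma^{(i)}$. They give
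\[
\Prob\big(z^k_{I_k}\ne\pi_k(z)_{I_k+D_k}\big)=O(2^{-k}),
\]
uniformly in $i$. These are local events, so the limit chain has $z(\sigma)=z$ almost surely. The image of $\Theta$ is compact and convex and contains all point masses, so it is $\PP Z$.

Put $\mu_\zeta=\Theta^{-1}\zeta$. For invariant $\zeta$, this is the chain of Step 2, by \eqref{ideal}. \qed

\subsection{Lower bounds for the variations}
The estimate behind \eqref{sq} in \cite{johob,johob2} can be read as a bound on mutual information. For any $g$-chain,
\begin{equation}\label{info}
I\big((\sigma_u)_{u\le0}\,;\,\sigma_{[1,n]}\big)\le\frac{|S|}{\min g}\sum_{t=1}^n(\var_tg)^2 .
\end{equation}
Indeed, the conditional probabilities of $\sigma_t$ given $\sigma_{[1,t)}$ differ from $g$ by at most $\var_tg$. Apply the chain rule and bound relative entropy by the $\chi^2$-divergence.

\begin{lem}\label{lower}
Suppose that $\zeta\mapsto\mu_\zeta$ is an affine homeomorphism of $\PP Z$ onto $K_g$ satisfying \eqref{conj}. Let $Q\subset Z$ be clopen and let $\varepsilon>0$. There is a constant $C$ such that, whenever the names $(1_Q(R^tz))_{1\le t\le n}$ of $N$ points differ pairwise in at least $\varepsilon n$ places,
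\[
\log N\le C\Big(1+\sum_{t=1}^n(\var_tg)^2\Big).
\]
\end{lem}

\begin{proof}
We may assume that $Q$ is neither empty nor $Z$. The sets $K_i=\{\mu_\zeta:\zeta(Q)=i\}$, $i=0,1$, are disjoint closed faces of $K_g$.

Let $\mu\in K_0$ and $\mu'\in K_1$ be viewed as laws of chains. The density of $\mu$ with respect to $\mu+\mu'$ is measurable with respect to the past of every time. So $\mu\wedge\mu'$, if non-zero, would be a multiple of a $g$-chain lying in both faces. Hence $\mu\perp\mu'$.

By Dini's theorem, the distance between their marginals on $[-m,m]$ tends to $1$ uniformly on $K_0\times K_1$. The minimax theorem then gives, for some $m$, a randomized test based on $\sigma_{[-m,m]}$ that separates $K_0$ from $K_1$ with error at most $\varepsilon/8$.

Choose $z$ uniformly among the $N$ points, and sample $\sigma$ from $\mu_{\delta_z}$. Apply the test at the times $1,\dots,n$. With probability at least $3/4$ it makes fewer than $\varepsilon n/2$ errors, and so identifies $z$. Fano's inequality gives
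\[
I(z;\sigma_{[1-m,n+m]})\ge\tfrac34\log N-\log2 .
\]
Given $(\sigma_u)_{u\le-m}$, this window is independent of $z$. The lemma follows from \eqref{info}.
\end{proof}

If $R$ has positive entropy, some clopen set has exponentially many names. Then $N$ can be taken exponential in $n$, for small $\varepsilon$. The bound in Lemma \ref{lower} is $o(n)$, so \eqref{conj} is impossible. This completes the proof of Theorem \ref{G}.

\subsection{Proof of Theorem \ref{rate}}
Choose $\pp$ so that $Y\cong\mathsf B\times(\Omega^\ZZ,\pp^\ZZ)$. We use the construction of Section \ref{constr} with trivial processes $M^k$, and with every $\mathcal Q_k$ equal to the partition by the letter at time zero. Lemma \ref{repair} and \eqref{recover} are not needed, and $\WW_k$ is the set of words of $Z$ of length $2n_k+1$. The proof uses \eqref{small} only for large $k$.

Take $n_k=2^{k^3}$. By \eqref{blocks},
\[
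w_k\le C\,2^k\ell_k\log^2(2^k\ell_k),\qquad \ell_{k+1}\le C(\ell_k+w_k+n_{k+1}).
\]
Induction gives $\log_2\ell_k=k^3+O(k)$, and so $\ell_{k+1}=n_k^{1+o(1)}$.

Since $\log|\WW_k|\le n_k^{\gamma+o(1)}$, we can choose a decreasing sequence $\epsilon_k=n_k^{-(1-\gamma)/2+o(1)}$ such that
\[
\frac{\epsilon_k^2\,q^k\,n_k}{(k+1)(\log|\WW_k|+\log n_k)}\to\infty .
\]
This choice does not depend on $\pp$. By \eqref{err}, $\Prob(E_k^c)\le n_k^{-2}$ for large $k$, which gives \eqref{small}.

Given $n$, let $k$ be least with $\ell_{k+1}\ge n$. Suppose that two points agree in their first $n$ coordinates. If one has level less than $k$, then they have the same level and the same sign, and $g$ takes the same value at both. Hence
\[
\var_ng\le\epsilon_k\le n^{-(1-\gamma)/2+o(1)} .
\]

It remains to prove optimality. For $\gamma=0$, any $Z$ with two points will do, by \cite{johob2}. For $0<\gamma<1$, let $Z$ be the subshift generated by the binary sequences that vanish for $t\le0$ and depend only on $\lfloor t^\gamma\rfloor$ for $t\ge1$. A word of length $n$ has at most $n^\gamma+2$ changes of letter, so there are $\exp(O(n^\gamma\log n))$ such words.

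The interval $[n/2,n]$ contains at least $cn^\gamma$ level sets of $\lfloor t^\gamma\rfloor$, each of length at least $cn^{1-\gamma}$. A greedy choice of the letters on these sets gives $N\ge\exp(c'n^\gamma)$ in Lemma \ref{lower}, with a fixed $\varepsilon$. Therefore $\sum_{t\le n}(\var_tg)^2\ge c''n^\gamma$ for large $n$. This excludes $\var_ng=O(n^{-a})$ for $a>(1-\gamma)/2$. \qed

\subsection{Proof of Corollary \ref{sharp}}
For (i), apply Theorem \ref{rate} with $\gamma=0$ to the subshift used in the proof of Theorem \ref{main}(c).

For (ii) we use two ideas of Feldman \cite{feldman}: his zero-entropy example, and a random time change. Bernoulli shifts are loosely Bernoulli, and this property passes to towers and to factors. A loosely Bernoulli process of zero entropy has, for each $\varepsilon>0$ and all large $n$, a set of $n$-names of measure at least $1-\varepsilon$, any two of which have a common subsequence of length at least $(1-\varepsilon)n$. See \cite{feldman,orw} for these facts. We check Feldman's example with the parameters that we need.

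Put $N_k=2^{k+10}$ and start with distinct letters $a_{0,i}$, $1\le i\le N_0$. Writing $N=N_k$, define
\[
a_{k+1,i}=\big(a_{k,1}^{N^{2i}}\cdots a_{k,N}^{N^{2i}}\big)^{N^{2(N_{k+1}-i)+2}},\qquad1\le i\le N_{k+1}.
\]
These words have a common length $L_{k+1}=N^{2N_{k+1}+3}L_k$. The subshift $Z$ that they generate is uniquely ergodic, since all the $a_{k,l}$ occur equally often in each $a_{k+1,i}$. For $L_k<n\le L_{k+1}$ it has at most $N_{k+1}^2L_{k+1}=\exp(n^{o(1)})$ words of length $n$.

Let $u,v$ be subwords of powers of distinct words $a_{k,i},a_{k,j}$. We claim that a common subsequence of $u$ and $v$ has length at most
\[
\tau_k(|u|+|v|)+L_k,\qquad\text{where }\tau_k=\sum_{l<k}2/N_l<1/100 .
\]
This is clear for $k=0$. At stage $k+1$, let $i<j$. The word $u$ is made of runs of length $\rho=N^{2i}L_k$, and $v$ of runs of length $\rho'\ge N^2\rho$, each run being a power of some $a_{k,l}$. Cut the matching at all boundaries of runs. By induction, the pairs of pieces with different $l$ contribute at most $(\tau_k+N^{-2})(|u|+|v|)+3L_k$. A stretch $u'$ of $u$ matched to one run of $v$ has at most $|u'|/N+\rho$ letters in runs with the same $l$. So the other pairs contribute at most $|u|/N+|v|/N^2+2\rho$. Since $3L_k+2\rho\le L_{k+1}$, the claim follows.

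With probability tending to one, two independent names of length $n=100L_k$ lie in powers of distinct words $a_{k,l}$. Their common subsequences then have length at most $3n/100$. Thus $Z$ is not loosely Bernoulli.

Let $g$ be given by Theorem \ref{rate} for this $Z$. It satisfies (U). On the alphabet $S'=S\sqcup S^2$, let $c(x)\in X^+$ be the concatenation of the coordinates of $x$, and define
\[
g'(x)=\begin{cases}\tfrac12\,g(c(x)),&x_0\in S,\\[2pt]
\tfrac12\,g(c(x))\,g(Tc(x)),&x_0\in S^2 .\end{cases}
\]
This is a $g$-function with $\var_ng'\le\var_ng$ for $n\ge1$. Its transfer operator satisfies
\[
\LL'(f\circ c)=(\mathcal Mf)\circ c,\qquad\mathcal M=\tfrac12(\LL+\LL^2).
\]

A binomial law with $n$ trials is within $O(n^{-1/2})$ of its translate by one. Hence every weak limit of measures $\mathcal M^{*n}\delta_{x_n}$ is fixed by $\LL^*$. By (U), $\mathcal M^nf$ converges uniformly to a constant. If $f'$ depends on $m$ coordinates, then $\LL'^mf'$ is a continuous function of $c(x)$. So $g'$ satisfies (C).

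The stationary $g'$-chain is obtained by cutting the stationary $g$-chain at the points of an independent renewal process whose gaps are $1$ or $2$ with equal probability. The product of the $g$-chain and the renewal process is thus a tower over the $g'$-system, and it has $Z$ as a factor. Therefore the $g'$-system is not loosely Bernoulli, and in particular not Bernoulli. \qed

\section{Open questions}\noindent

\subsection{Question 1}
How regular can $g$ be for a given system? Theorem \ref{main} gives no rate for the variations. Suppose that $Y$ is ergodic, with positive entropy, and has a finite generator for which the mutual information between the past and the next $n$ symbols is at most $n^{\gamma+o(1)}$. Is $Y$ the system of a unique $g$-measure with $\var_ng\le n^{-(1-\gamma)/2+o(1)}$? For $0<\gamma<1$, the converse follows from \eqref{info}.

\subsection{Question 2}
Which pairs of a Choquet simplex and an affine homeomorphism occur as $(K_g,\LL^*)$? Theorem \ref{G} answers this when the extreme points form a closed and totally disconnected set. We do not know the answer when they are not closed.

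\end{document}
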